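\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{A Direct Proof of the Optimal Boundary Estimates for Stokes Systems in Periodic Homogenization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of S. Gu and Q. Xu on the Dirichlet problem for Stokes systems with oscillating periodic coefficients: in a $C^{1,\tau}$ domain, the velocity gradient and the pressure are bounded uniformly in the period. The proof absorbs one error term at a fixed multiple of the period. It treats velocity and pressure, in the interior and at the boundary, together. It needs no compactness argument, no excess decay iteration and no earlier uniform regularity theorem from homogenization.
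\end{abstract}

\section{Introduction and main results}

In \cite{GX}, S. Gu and Q. Xu carried the uniform interior estimates of \cite{GS} for periodic Stokes systems up to the boundary. The purpose of this paper is to deduce their theorem directly from the classical energy and Schauder estimates.

Let $d\ge2$, $\e>0$ and $\mathcal L_\e=-\dv[A(x/\e)\nabla]$, where $A=(a_{ij}^{\alpha\beta})$ is real and acts on $d\times d$ matrices by $(A\xi)_i^\alpha=a_{ij}^{\alpha\beta}\xi_j^\beta$. The problem is
\[
(\mathrm D_\e)\left\{
\begin{aligned}
\mathcal L_\e(u_\e)+\nabla p_\e&=F&&\text{in }\Omega,\\
\dv u_\e&=h&&\text{in }\Omega,\\
u_\e&=g&&\text{on }\partial\Omega,
\end{aligned}\right.
\qquad\text{where}\quad \int_\Omega h=\int_{\partial\Omega}n\cdot g
\]
and $n$ is the outer unit normal. The coefficients need not be symmetric. They are elliptic and bounded,\footnote{In \cite{GX} the upper bound is written for the quadratic form, but it has to be read as in \eqref{ell}. Indeed, for a fixed matrix $J$ the tensor $\xi\mapsto\xi+t\{(J:\xi)I-(\tr\xi)J\}$ has quadratic form $|\xi|^2$ for every $t$, while it adds $tJ:\nabla u$ to the pressure of a divergence-free solution.} periodic, and H\"older continuous with exponent $\tau\in(0,1)$:
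\begin{align}
&A(y)\xi:\xi\ge\mu|\xi|^2,\quad |A(y)\xi|\le\mu^{-1}|\xi| &&(y\in\R^d,\ \xi\in\R^{d\times d}),\label{ell}\\
&A(y+z)=A(y)&&(y\in\R^d,\ z\in\mathbb Z^d),\label{per}\\
&|A(x)-A(y)|\le\kappa|x-y|^\tau&&(x,y\in\R^d).\label{hol}
\end{align}

\begin{thm}[{\cite[Theorem 1.1]{GX}}]\label{thm:main}
Let $\Omega$ be a bounded $C^{1,\tau}$ domain, assume \eqref{ell}--\eqref{hol}, and let $p>d$ and $0<\eta\le\tau$. Every weak solution $(u_\e,p_\e)\in H^1(\Omega;\R^d)\times L^2(\Omega)$ of $(\mathrm D_\e)$ with $F\in L^p(\Omega)$, $h\in W^{1,p}(\Omega)$ and $g\in C^{1,\eta}(\partial\Omega)$ satisfies
\begin{equation}\label{main}
\|\nabla u_\e\|_{L^\infty(\Omega)}+\Big\|p_\e-\fint_\Omega p_\e\Big\|_{L^\infty(\Omega)}
\le C\Big\{\|F\|_{L^p(\Omega)}+\|h\|_{W^{1,p}(\Omega)}+\|g\|_{C^{1,\eta}(\partial\Omega)}\Big\},
\end{equation}
with $C=C(\mu,\kappa,\tau,d,\eta,p,\Omega)$.
\end{thm}

For elliptic systems, estimates of this kind are due to M. Avellaneda and F. Lin \cite{AL}, who argued by compactness. A second method, in which a convergence rate drives an excess decay iteration, was introduced by S. Armstrong and C. Smart \cite{ASm} and developed in \cite{ASh,Sh}. For Stokes systems, S. Gu and Z. Shen \cite{GS} obtained interior Lipschitz and pressure estimates and boundary H\"older estimates by compactness. The proof in \cite{GX} starts from these results. It then establishes local convergence rates, runs the iteration for the velocity, and bounds the pressure by a separate telescoping argument.

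S. Gu and J. Zhuge \cite{GZ1} extended the theorem to rougher data along the same lines. In \cite{GZ2}, for symmetric random coefficients, they used Meyers' estimate in the approximation step and put the pressure into the excess, so that one iteration gives both bounds. That is the most economical earlier route known to us. Compactness and iteration are also the basis of recent work on related systems \cite{W}.

The local estimate of \cite{GX} will follow by a cut-off. Let $\psi:\R^{d-1}\to\R$ satisfy $\psi(0)=0$ and $\|\nabla\psi\|_{C^{0,\tau}(\R^{d-1})}\le M$, and put
\[
D_r=\{|x'|<r,\ 0<x_d-\psi(x')<r\},\qquad \Delta_r=\{|x'|<r,\ x_d=\psi(x')\}.
\]

\begin{thm}[Local boundary estimates]\label{thm:local}
Let $A$, $p$, $\eta$ be as above. Suppose that $(u_\e,p_\e)\in H^1(D_2;\R^d)\times L^2(D_2)$ satisfies the two equations of $(\mathrm D_\e)$ in $D_2$, and $u_\e=g$ on $\Delta_2$. Then, with $C=C(\mu,\kappa,\tau,d,\eta,p,M)$,
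\begin{equation}\label{local}
\begin{aligned}
&\|\nabla u_\e\|_{L^\infty(D_{1/4})}+\Big\|p_\e-\fint_{D_1}p_\e\Big\|_{L^\infty(D_{1/4})}\\
&\qquad\le C\Big\{\|u_\e\|_{L^2(D_2)}+\|F\|_{L^p(D_2)}+\|h\|_{W^{1,p}(D_2)}+\|g\|_{C^{1,\eta}(\Delta_2)}\Big\}.
\end{aligned}
\end{equation}
\end{thm}

We now describe the proof of Theorem \ref{thm:main}. The proofs recalled above compare $u_\e$ with a new homogenized solution at each scale between $\e$ and $1$. We compare it only with the solution $(u_0,p_0)$ of the homogenized problem in $\Omega$. Take data of norm one and pressures of mean zero, and write $U_\e=(\nabla u_\e,p_\e)$ and $U_0=(\nabla u_0,p_0)$. Let $S_r$ be mollification at scale $r$, and let $N_r(U)$ be the largest $L^2$ average of $U$ over a ball of radius $r$. For small $r\ge8\e$ we prove
\begin{align}
\|S_r(U_\e-U_0)\|_{L^\infty}&\le C(\e/r)^\rho\big\{N_r(U_\e)+1\big\},\label{i1}\\
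N_r(U_\e)&\le C\big\{\|S_r(U_\e-U_0)\|_{L^\infty}+1\big\},\label{i2}
\end{align}
where $\rho>0$. The first inequality holds because $U_\e-U_0$ is a singular integral of $(A(x/\e)-\hA)\nabla u_\e$, whose kernel depends only on $\Omega$ and the homogenized tensor $\hA$, and because this field is weakly small. The second is a Caccioppoli inequality. If $r$ is a large fixed multiple of $\e$, the two together give $N_r(U_\e)\le\frac12N_r(U_\e)+C$. The Schauder estimate on balls of radius $\e$ then gives \eqref{main}.

The individual tools have precedents. Lemma \ref{lem:flux} is a quantitative form of Tartar's method of oscillating test functions; see \cite[Section 2]{GS} for that method, and \cite{G} for flux correctors, in the Stokes setting. The field $(A(x/\e)-\hA)\nabla u_\e$ is the homogenization commutator of \cite{DGO}. It is paired with solutions of the adjoint homogenized problem in \cite{DGO,JO} to study fluctuations. The use of weak norms of gradients and fluxes, upgraded by Caccioppoli's inequality, is familiar from \cite{AKM}. Lemma \ref{lem:kernel} is the usual duality argument for Green functions. Mollifying and then absorbing a supremum is in the spirit of Trudinger's proof of the Schauder estimates \cite{T}. Our contribution is the observation that these tools give the closed pair \eqref{i1}--\eqref{i2}, which makes an induction on scales unnecessary.

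Section 2 fixes notation and states the classical results that we quote. Section 3 proves \eqref{i1}. Section 4 proves \eqref{i2} and Theorem \ref{thm:main}, and Section 5 derives Theorem \ref{thm:local}.

\section{Preliminaries}

\subsection{Notation}

We may assume $p<\infty$. Fix
\[
\rho=\min\{\eta,\ 1-d/p,\ 1/2\},
\]
so that $W^{1,p}(\Omega)\subset C^{0,\rho}(\overline\Omega)$. Constants $C$ depend only on the parameters listed in the theorems. Repeated indices are summed.
\begin{itemize}
\item $(\nabla u)_i^\alpha=\partial_iu^\alpha$ and $(u\otimes\nabla\varphi)_i^\alpha=u^\alpha\partial_i\varphi$. For a matrix field $Z$, $(\dv Z)^\alpha=\partial_iZ_i^\alpha$ and $(\curl Z)_{ji}^\alpha=\partial_jZ_i^\alpha-\partial_iZ_j^\alpha$.
\item $f^\e(x)=f(x/\e)$ for periodic $f$, and $L^2_0(\Omega)=\{q\in L^2(\Omega):\int_\Omega q=0\}$.
\item $\Omega(x,r)=\Omega\cap B(x,r)$, $\delta(x)=\dist(x,\partial\Omega)$ and $R_0=\operatorname{diam}\Omega+2$.
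\item $\|f\|_{x,R}=\|f\|_{L^\infty(\Omega(x,R))}+R^\rho[f]_{C^{0,\rho}(\Omega(x,R))}$. Thus $\|A^\e\|_{x,R}\le C\{1+(R/\e)^\rho\}$.
\end{itemize}
Since $\Omega$ is Lipschitz, there are $c_0,s_0\in(0,1)$ such that for $s\le s_0$ the set $\Omega(x,s)$ contains a ball of radius $2c_0s$ if $x\in\Omega$, and $|B(x,s)\setminus\Omega|\ge c_0s^d$ if $x\in\partial\Omega$. Moreover,
\begin{equation}\label{layer}
|\{y\in\Omega(x,s):\delta(y)\le t\}|\le Cts^{d-1}\qquad(x\in\R^d,\ s,t>0).
\end{equation}

\subsection{Smoothing operator and local averages}

Fix a nonnegative $\zeta\in C_c^\infty(B(0,1))$ of integral one, and let $\zeta_r=r^{-d}\zeta(\cdot/r)$. For $f\in L^2(\Omega)$, extended by zero, define
\[
S_rf=\zeta_r*f,\qquad N_r(f)=\sup_{x\in\Omega}\,r^{-d/2}\|f\|_{L^2(\Omega(x,r))}.
\]
Note that $N_r(f)$ is finite. If $s\ge r$ and $x\in\R^d$, then $\Omega(x,s)$ is covered by $C(s/r)^d$ balls of radius $r$ centered in $\Omega$. Hence
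\begin{equation}\label{cover}
\|f\|_{L^2(\Omega(x,s))}\le Cs^{d/2}N_r(f),\qquad N_r(f)\le(s/r)^{d/2}N_s(f)\qquad(s\ge r),
\end{equation}
the second inequality being immediate from the definition.

\subsection{Correctors}\label{sec:corr}

Only the correctors of the adjoint $A^*$ are needed. Let $Y=[0,1)^d$. For a matrix $\xi$, the Lax--Milgram theorem gives a unique pair $(\chi,\pi)\in H^1_{per}(Y;\R^d)\times L^2_{per}(Y)$ of mean zero with
\[
-\dv\big[A^*(\xi+\nabla\chi)\big]+\nabla\pi=0,\qquad\dv\chi=0\qquad\text{in }\R^d.
\]
The homogenized tensor is defined by $\hA^*\xi=\int_YA^*(\xi+\nabla\chi)$; see \cite[Section 2]{GS}. Testing with $\chi$ gives $\hA^*\xi:\xi\ge\mu\int_Y|\xi+\nabla\chi|^2\ge\mu|\xi|^2$, and it follows that $\hA$ satisfies \eqref{ell} with $\mu^3$ in place of $\mu$. By the interior Schauder estimate (Theorem \ref{thm:schauder}), $\chi$, $\nabla\chi$ and $\pi$ are bounded by $C|\xi|$. So is
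\begin{equation}\label{b}
b=A^*(\xi+\nabla\chi)-\pi I-\hA^*\xi,
\end{equation}
which has mean zero and satisfies $\dv b=0$. Let $\Delta^{-1}$ be the inverse Laplacian on periodic functions of mean zero, and set $E_{ji}^\alpha=\partial_j\Delta^{-1}b_i^\alpha-\partial_i\Delta^{-1}b_j^\alpha$ and $V=\nabla\Delta^{-1}\pi$. Then
\begin{equation}\label{EV}
b_i^\alpha=\partial_jE_{ji}^\alpha,\qquad E_{ji}^\alpha=-E_{ij}^\alpha,\qquad\pi=\dv V,\qquad|E|+|V|\le C|\xi|,
\end{equation}
where the bound comes from the $W^{2,p}$ estimate for the Laplacian.

\subsection{Classical regularity theory}

Periodicity plays no role in this subsection. Let $a(x)$ be measurable and satisfy \eqref{ell} with $\mu^3$ in place of $\mu$, and consider
\begin{equation}\label{sys}
-\dv(a\nabla v)+\nabla q=F+\dv f,\qquad\dv v=k.
\end{equation}

\begin{thm}[Energy estimates]\label{thm:energy}
\emph{(i)} If $F,f,k\in L^2(\Omega)$ and $\int_\Omega k=0$, then \eqref{sys} has a unique solution $(v,q)\in H_0^1(\Omega)\times L_0^2(\Omega)$, and $\|(\nabla v,q)\|_{L^2(\Omega)}\le C\|(F,f,k)\|_{L^2(\Omega)}$.

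\emph{(ii)} If $D$ is a bounded Lipschitz domain and $q\in L^2(D)$, then $\|q-\fint_Dq\|_{L^2(D)}\le C\|\nabla q\|_{H^{-1}(D)}$, where $C$ depends only on the diameter and Lipschitz character of $D$.
\end{thm}

See \cite[Theorem 2.1]{GS} for (i). Part (ii) is Ne\v cas' inequality, the dual form of the solvability of the divergence equation \cite{ADM}. For $x\in\Omega$ and small $s$, the set $\Omega(x,s)$ is a ball or lies in a boundary cylinder of size $Cs$. After decreasing $s_0$, a rescaling of (ii) therefore shows that if $q,\sigma\in L^2(\Omega)$ and $\nabla q=\dv\sigma$, then
\begin{equation}\label{necas}
\min_{m\in\R}\|q-m\|_{L^2(\Omega(x,s))}\le C\|\sigma\|_{L^2(\Omega(x,Cs))}\qquad(x\in\Omega,\ s\le s_0).
\end{equation}

\begin{thm}[Schauder estimates]\label{thm:schauder}
Let $x\in\R^d$, $0<R\le R_0$ and $\|a\|_{x,2R}\le\Lambda$. If $(v,q)\in H^1\times L^2$ solves \eqref{sys} in $\Omega(x,2R)$, and $v=0$ on the possibly empty set $\partial\Omega\cap B(x,2R)$, then
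\begin{equation}\label{schauder}
\|(\nabla v,q)\|_{x,R}\le C_\Lambda\Big\{R^{-d/2}\|(\nabla v,q)\|_{L^2(\Omega(x,2R))}+\|F\|_{L^p(\Omega(x,2R))}+\|(f,k)\|_{x,2R}\Big\}.
\end{equation}
\end{thm}

These are the usual interior and boundary Schauder estimates, rescaled and combined by a covering. See \cite{GM}, and \cite[Theorem 1.4(b), Remark 1.5 and Section 2]{CD}.

\section{Convergence rates for local averages}

It is convenient to move the boundary data into the equation. Put $A^0=\hA$. For $\e\ge0$ and a given matrix field $G$, let $(v_\e,p_\e)\in H_0^1(\Omega)\times L^2_0(\Omega)$ solve
\begin{equation}\label{P}
-\dv(A^\e Z_\e)+\nabla p_\e=F,\qquad\tr Z_\e=h,\qquad\text{where }Z_\e=\nabla v_\e+G.
\end{equation}
For Theorem \ref{thm:main} one takes $G=\nabla g$, so that $Z_\e=\nabla u_\e$ and $\curl G=0$. Other fields $G$ occur only in Section 5. We assume $\int_\Omega(h-\tr G)=0$ and
\begin{equation}\label{data}
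\|F\|_{L^p(\Omega)}+\|h\|_{W^{1,p}(\Omega)}+\|G\|_{C^{0,\rho}(\overline\Omega)}+\|\curl G\|_{L^p(\Omega)}\le1,
\end{equation}
and write $U_\e=(Z_\e,p_\e)$. Problem \eqref{P} is \eqref{sys} with $a=A^\e$, $f=A^\e G$ and $k=h-\tr G$. So it is uniquely solvable, and Theorems \ref{thm:energy} and \ref{thm:schauder} with $R=R_0$ give
\begin{equation}\label{U0}
\|U_0\|_{L^\infty(\Omega)}\le C.
\end{equation}
Let $\e>0$, $w=v_\e-v_0$ and $q=p_\e-p_0$. Then $U_\e-U_0=(\nabla w,q)$ and $\dv w=0$. The difference of the momentum equations can be written in two ways:
\begin{align}
-\dv(\hA\nabla w)+\nabla q&=\dv\big[(A^\e-\hA)Z_\e\big],\label{eq1}\\
-\dv(A^\e\nabla w)+\nabla q&=\dv\big[(A^\e-\hA)Z_0\big].\label{eq2}
\end{align}
We use the first form here and the second in Section 4.

\begin{thm}\label{thm:rate}
Assume \eqref{P} and \eqref{data}. If $0<8\e\le r\le1$, then
\[
\|S_r(U_\e-U_0)\|_{L^\infty(\R^d)}\le C(\e/r)^\rho\big\{N_r(U_\e)+1\big\}.
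\]
\end{thm}

The first lemma is the only step that uses the correctors.

\begin{lemma}\label{lem:flux}
For every $\Psi\in C_c^\infty(\Omega;\R^{d\times d})$, with $p'=p/(p-1)$,
\[
\Big|\int_\Omega(A^\e-\hA)Z_\e:\Psi\Big|\le C\e\int_\Omega|U_\e||\nabla\Psi|+C\e\|\Psi\|_{L^{p'}(\Omega)}.
\]
\end{lemma}

\begin{proof}
It suffices to take $\Psi=\varphi\xi$ with $\varphi$ scalar and $\xi$ a constant unit matrix. Write $Z=Z_\e$. By \eqref{b}, $(A^*-\hA^*)\xi=b+\pi I-A^*\nabla\chi$, and so
\[
\int(A^\e-\hA)Z:\Psi=\int\varphi Z:b^\e+\int\varphi h\pi^\e-\int\varphi A^\e Z:(\nabla\chi)^\e.
\]
In the first two integrals we use \eqref{EV} and integrate by parts. For the third we test \eqref{P} with $\e\varphi\chi^\e$ and use $\dv\chi=0$. This gives
\begin{align*}
\int\varphi Z:b^\e&=-\e\int E_{ji}^\alpha(x/\e)\Big\{Z_i^\alpha\partial_j\varphi+\tfrac12(\curl Z)_{ji}^\alpha\varphi\Big\},\\
\int\varphi h\pi^\e&=-\e\int V^\e\cdot(h\nabla\varphi+\varphi\nabla h),\\
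\int\varphi A^\e Z:(\nabla\chi)^\e&=\e\int\varphi F\cdot\chi^\e-\e\int(A^\e Z-p_\e I):(\chi^\e\otimes\nabla\varphi).
\end{align*}
The first identity holds for smooth $Z$ by the antisymmetry of $E$, and in general by mollification, since $\curl Z=\curl G\in L^p$. Now $E$, $V$ and $\chi$ are bounded and $|h|\le C|Z|$. The lemma follows from H\"older's inequality and \eqref{data}.
\end{proof}

The second lemma concerns constant coefficients only. For $(f,k)\in L^2(\Omega;\R^{d\times d}\times\R)$, define $T(f,k)=(\nabla v,\varrho)$, where $(v,\varrho)\in H_0^1(\Omega)\times L_0^2(\Omega)$ solves
\[
-\dv(\hA\nabla v)+\nabla\varrho=\dv f,\qquad\dv v=k-\fint_\Omega k.
\]
The operator $T$ is bounded on $L^2$. Its adjoint $T^*$ is the same operator with $\hA^*$ in place of $\hA$. Indeed, let $(v',\varrho')$ solve the $\hA^*$ problem with data $(f',k')$. Testing each system with the other velocity gives
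\[
\int(\varrho k'-f:\nabla v')=\int\hA\nabla v:\nabla v'=\int(\varrho'k-f':\nabla v),
\]
that is, $\int(\nabla v,\varrho)\cdot(f',k')=\int(f,k)\cdot(\nabla v',\varrho')$.

\begin{lemma}\label{lem:kernel}
Let $\dist(x,\Omega)<r\le1$, let $e\in\R^{d\times d}\times\R$ be a unit vector, and put $\Phi=\zeta_r(x-\cdot)\,e$. Then for every $y\in\Omega$,
\[
\|T^*\Phi\|_{y,R/8}\le CR^{-d},\qquad\text{where }R=R(y)=r+|x-y|.
\]
\end{lemma}

\begin{proof}
Note that $r\le R\le R_0$. By \eqref{schauder}, for any $z\in\R^d$ and $\Theta=(f,k)$,
\begin{equation}\label{T}
\|T\Theta\|_{z,R/8}\le C\Big\{R^{-d/2}\|T\Theta\|_{L^2(\Omega(z,R/4))}+\|\Theta\|_{z,R/4}+\|\Theta\|_{L^1(\Omega)}\Big\},
\end{equation}
where the last term accounts for $\fint_\Omega k$. The same holds for $T^*$. Since $\|\Phi\|_{L^1}\le1\le CR^{-d}$, it is enough to show that
\[
\|\Phi\|_{y,R/4}\le CR^{-d}\qquad\text{and}\qquad\|T^*\Phi\|_{L^2(\Omega(y,R/4))}\le CR^{-d/2}.
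\]
If $R\le8r$, the first bound is clear, and the second follows from $\|\Phi\|_{L^2}\le Cr^{-d/2}$.

If $R>8r$, then $\Phi$ is supported in $B(x,R/8)$, and $B(x,R/4)$ does not meet $B(y,R/4)$. In particular $\|\Phi\|_{y,R/4}=0$. Let $\Theta\in L^2$ vanish outside $\Omega(y,R/4)$. By \eqref{T} with $z=x$,
\[
\Big|\int_\Omega\Theta\cdot T^*\Phi\Big|=\Big|\int_\Omega T\Theta\cdot\Phi\Big|\le\|T\Theta\|_{L^\infty(\Omega(x,R/8))}\le CR^{-d/2}\|\Theta\|_{L^2(\Omega)}.
\]
The second bound follows by duality.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:rate}.}
The function $S_r(U_\e-U_0)$ vanishes at $x$ unless $\dist(x,\Omega)<r$. So let $x$, $e$, $\Phi$ and $R=R(y)$ be as in Lemma \ref{lem:kernel}, and let $K$ be the matrix component of $T^*\Phi$. By \eqref{eq1}, $U_\e-U_0=T\big((A^\e-\hA)Z_\e,0\big)$. Hence
\[
J:=e\cdot S_r(U_\e-U_0)(x)=\int_\Omega(A^\e-\hA)Z_\e:K.
\]
Let $\Sigma=\{y\in\Omega:\delta(y)>2\e\}$ and $\Psi=S_\e(1_\Sigma K)\in C_c^\infty(\Omega)$. Since $\e\le R/8$, Lemma \ref{lem:kernel} gives $|K|+|\Psi|+\e|\nabla\Psi|\le CR^{-d}$ in $\Omega$. If $\delta(y)>3\e$, then $B(y,\e)\subset\Sigma$, and the H\"older bound in the same lemma gives
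\[
|K(y)-\Psi(y)|+\e|\nabla\Psi(y)|\le C\sup_{B(y,\e)}|K-K(y)|\le C(\e/R)^\rho R^{-d}.
\]
We write $K=(K-\Psi)+\Psi$ and apply Lemma \ref{lem:flux} to the second part:
\[
|J|\le C\int_\Omega|U_\e|\,R^{-d}\Big\{(\e/R)^\rho+1_{\{\delta\le3\e\}}\Big\}\,dy+C\e\|R^{-d}\|_{L^{p'}(\Omega)}.
\]
The last term is at most $C\e r^{-d/p}\le C\e/r$. Split the integral over the sets $\{s\le R<2s\}\subset B(x,2s)$, where $s=2^jr$ and $j\ge0$. By the Cauchy--Schwarz inequality, \eqref{cover} and \eqref{layer}, each set contributes at most
\[
CN_r(U_\e)\big\{(\e/s)^\rho+(\e/s)^{1/2}\big\}\le C2^{-j\rho}(\e/r)^\rho N_r(U_\e).
\]
Summing over $j$ proves the theorem. \qed

\section{Uniform estimates on velocity and pressure terms}

\begin{thm}\label{thm:unif}
Assume \eqref{P} and \eqref{data}. Then $\|U_\e\|_{L^\infty(\Omega)}\le C$ for all $\e>0$.
\end{thm}

We first show that mollified averages of a solution control its $L^2$ averages. Of the assumptions on $A$, this uses only \eqref{ell}.

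\begin{lemma}\label{lem:cacc}
Let $f\in L^\infty(\Omega)$, and let $(w,q)\in H_0^1(\Omega)\times L^2(\Omega)$ satisfy $-\dv(A^\e\nabla w)+\nabla q=\dv f$ and $\dv w=0$ in $\Omega$. There is $r_0=r_0(\mu,d,\Omega)\in(0,1)$ such that for $0<r\le r_0$,
\[
N_r(\nabla w,q)\le C\Big\{\|S_r(\nabla w,q)\|_{L^\infty(\R^d)}+\|f\|_{L^\infty(\Omega)}\Big\}.
\]
\end{lemma}

\begin{proof}
Denote the quantity in braces by $H$. Let $\lambda\in(0,c_0]$, to be chosen at the end; until then the constants do not depend on $\lambda$. Put $r_0=\lambda s_0$, $s=r/\lambda$ and $X=N_s(\nabla w)$. Fix $x\in\Omega$ and let $B=B(x,s)$.

We begin with the pressure. Since $\nabla q=\dv(A^\e\nabla w+f)$, by \eqref{necas} and \eqref{cover} there is $m\in\R$ with
\[
\|q-m\|_{L^2(\Omega\cap B)}\le Cs^{d/2}(X+H).
\]
Take a ball $B'$ of radius $c_0s\ge r$ with $2B'\subset\Omega\cap B$. Averaging the identity $m=S_rq-S_r(q-m)$ over $B'$ gives $|m|\le H+C\fint_{2B'}|q-m|\le C(X+H)$. As $x$ is arbitrary,
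\begin{equation}\label{q}
N_s(q)\le C(X+H).
\end{equation}

We turn to the velocity. Extended by zero, $w$ belongs to $H^1(\R^d)$. Therefore $|\nabla S_rw|\le H$ on $\R^d$, and $\|w-S_rw\|_{L^2(3B)}\le r\|\nabla w\|_{L^2(4B)}$. With $c=S_rw(x)$ we get
\begin{equation}\label{w}
\|w-c\|_{L^2(3B)}\le Cs^{d/2+1}(\lambda X+H).
\end{equation}
If $2B\not\subset\Omega$, then $w$ vanishes on a subset of $3B$ of measure at least $c_0s^d$. In that case \eqref{w} forces $|c|\le Cs(\lambda X+H)$, so \eqref{w} also holds with $c=0$, and we take $c=0$ instead.

Choose $\varphi\in C_c^\infty(2B)$ with $0\le\varphi\le1$, $\varphi=1$ on $B$ and $|\nabla\varphi|\le C/s$. In both cases $\varphi(w-c)\in H_0^1(\Omega)$. Testing with this function and using $\dv w=0$, we find
\[
\int_\Omega\varphi A^\e\nabla w:\nabla w=-\int_\Omega\varphi f:\nabla w-\int_\Omega(A^\e\nabla w+f-qI):\big((w-c)\otimes\nabla\varphi\big).
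\]
By \eqref{cover}, \eqref{q} and \eqref{w}, the right side is at most $Cs^d(X+H)(\lambda X+H)$. Ellipticity and the supremum over $x$ give
\[
X^2\le C_1(X+H)(\lambda X+H).
\]
Choose $\lambda=\min\{c_0,1/(2C_1)\}$. Then $X\le CH$, and $N_s(q)\le CH$ by \eqref{q}. The lemma follows because $N_r\le\lambda^{-d/2}N_s$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:unif}.}
By \eqref{U0}, the field $(A^\e-\hA)Z_0$ in \eqref{eq2} is bounded by $C$. For $8\e\le r\le r_0$, Lemma \ref{lem:cacc} and Theorem \ref{thm:rate} thus give
\[
N_r(U_\e)\le C+C\|S_r(U_\e-U_0)\|_{L^\infty(\R^d)}\le C+C_2(\e/r)^\rho N_r(U_\e).
\]
Fix $L\ge8$ with $C_2L^{-\rho}\le1/2$. If $L\e\le r_0$, we take $r=L\e$ and absorb the last term, which is finite. Hence
\[
N_{2\e}(U_\e)\le L^{d/2}N_{L\e}(U_\e)\le C.
\]
Since $\|A^\e\|_{x,2\e}+\|(A^\e G,h-\tr G)\|_{x,2\e}\le C$, estimate \eqref{schauder} for $(v_\e,p_\e)$ with $R=\e$ yields $|U_\e(x)|\le C$ for every $x\in\Omega$.

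If $L\e>r_0$, then $\|A^\e\|_{x,2R_0}\le C$, and the bound follows from Theorems \ref{thm:energy} and \ref{thm:schauder}, just as \eqref{U0} did. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Since $\eta\le\tau$, we can extend $g$ to $\overline\Omega$ with $\|g\|_{C^{1,\eta}(\overline\Omega)}\le C\|g\|_{C^{1,\eta}(\partial\Omega)}$. The pair $(u_\e-g,\ p_\e-\fint_\Omega p_\e)$ solves \eqref{P} with $G=\nabla g$ and $Z_\e=\nabla u_\e$. As $\curl G=0$, estimate \eqref{main} follows from Theorem \ref{thm:unif} by linearity. \qed

\section{Local boundary estimates}

Here we also quote the standard boundary Caccioppoli inequality, which needs only \eqref{ell} (\cite[Theorem 6.2]{GS} and a covering). If $(v,q)$ solves \eqref{sys} in $D_2$ and $v=0$ on $\Delta_2$, then
\begin{equation}\label{cacc}
\|\nabla v\|_{L^2(D_1)}\le C\big\{\|v\|_{L^2(D_2)}+\|(F,f,k)\|_{L^2(D_2)}\big\}.
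\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:local}.}
We may assume that $\fint_{D_1}p_\e=0$ and that the quantity in braces in \eqref{local} is at most one. Extend $g$ to $D_2$ as a function independent of $x_d$, and put
\[
W=|u_\e-g|+|\nabla u_\e|+|p_\e|.
\]
By \eqref{cacc} for $u_\e-g$ and Theorem \ref{thm:energy}(ii), $\|W\|_{L^2(D_1)}\le C$. By the Schauder estimates, $W\in L^\infty(D_1)$ for each fixed $\e$.

Choose a domain $\Omega$ with $D_{1/2}\subset\Omega\subset D_1$ that is the image of a fixed smooth domain under $(x',x_d)\mapsto(x',x_d+\psi(x'))$. All constants associated with $\Omega$ are then controlled by $d$, $\tau$ and $M$. Choose a smooth function $\theta$, supported in $\{|x'|<\frac12,\ |x_d-\psi(x')|<\frac12\}$, with $0\le\theta\le1$, $\theta=1$ on $D_{1/4}$ and $\|\theta\|_{C^2}\le C$. Since $p>2$, the function $\varphi=\theta^p$ satisfies $|\nabla\varphi|+|\nabla^2\varphi|\le C\theta^{p-2}$. Set
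\[
v=\varphi(u_\e-g)\in H_0^1(\Omega),\qquad G=\varphi\nabla g-(u_\e-g)\otimes\nabla\varphi,\qquad Z=\nabla v+G=\varphi\nabla u_\e.
\]
Then
\[
-\dv(A^\e Z)+\nabla(\varphi p_\e)=\varphi F-(A^\e\nabla u_\e-p_\e I)\nabla\varphi,\qquad\tr Z=\varphi h,
\]
and $|\curl G|=|\curl Z|\le C|\nabla\varphi||\nabla u_\e|$. This is a problem of the form \eqref{P}, with pressure $\varphi p_\e-\fint_\Omega\varphi p_\e$. Applying the embedding $W^{1,p}\subset C^{0,\rho}$ to $(u_\e-g)\otimes\nabla\varphi$, we see that for its data the left side of \eqref{data} is at most $C+C\|\theta^{p-2}W\|_{L^p(\Omega)}$.

Also $|\fint_\Omega\varphi p_\e|\le C$ and $\|v\|_{L^\infty}\le C\|Z-G\|_{L^\infty}$. Theorem \ref{thm:unif} therefore gives
\[
\|\theta^pW\|_{L^\infty(\Omega)}\le C+C\|\theta^{p-2}W\|_{L^p(\Omega)}\le C+C\|\theta^pW\|_{L^\infty(\Omega)}^{1-2/p}\|W\|_{L^2(\Omega)}^{2/p},
\]
where we used $\theta^{p-2}W=(\theta^pW)^{1-2/p}W^{2/p}$. The left side is finite, so Young's inequality bounds it by $C$. Since $\theta=1$ on $D_{1/4}$, this proves \eqref{local}. \qed

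\end{document}
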